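# Chromomagnetic Catalysis of Color Superconductivity for Arbitrary Condensates and Color Orientations of the Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the mean-field potential of the two-flavor NJL model in a chromomagnetic field over all periodic chiral and diquark condensates, at finite temperature and chemical potential. For a field in the unbroken $SU_c(2)$ we prove that the field-induced uniform diquark condensate is the global minimum. This holds at any coupling strength if $G_2/G_1>1/2$ and an explicit temperature condition is met, and at weak coupling if $G_2/G_1>1/4$. Both ratios are sharp. Color superconductivity can also be induced by fields of other color orientations, including $\lambda_8$, and by a class of inhomogeneous non-Abelian fields. For strong fields of these kinds we find the exact weak-coupling threshold between pairing and chiral order.

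## I. INTRODUCTION

The Nambu–Jona-Lasinio (NJL) model contains no gluons, and the gluon condensate is commonly represented in it by a background chromomagnetic field. Such a field catalyzes chiral symmetry breaking, as an ordinary magnetic field does [4]. It also catalyzes color superconductivity (CSC) [2,3]. In particular, for uniform condensates at $\mu=0$ and weak coupling, Ref. [2] found that pairing prevails when the ratio $G_2/G_1$ of the diquark and meson couplings exceeds $1/2$.

Ebert, Khudyakov, Zhukovsky and Klimenko [1] turned to $\mu\neq0$, $T\ne0$ and $G_2/G_1=3/8$. They concluded from a numerical minimization that the field can induce CSC at finite temperature. They assumed uniform condensates, a diquark of prescribed color, and a uniform field in the unbroken $SU_c(2)$. They conjectured that the critical curves oscillate with the field, and proposed inhomogeneous non-Abelian backgrounds as a further problem.

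Later work on ordinary magnetic fields found an enhanced gap [5] and de Haas–van Alphen oscillations [6,7], again for uniform condensates. Uniformity is a serious assumption, because Landau quantization favors chiral density waves [8]. The competition of such waves with CSC has been studied through particular ansätze and local stability analysis [9–11]. To our knowledge, it has not been shown that the field-induced CSC state survives this competition.

The aim of this paper is to prove that it does, and to remove the restriction on the color orientation of the field. The main tool is a relative entropy inequality [12], which has been used to exclude translational symmetry breaking in BCS theory [13]. We apply it to the chiral channel and all diquark channels at once. The pairing of charged diquarks found below is a relativistic analog of reentrant superconductivity in the quantum limit [14].

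Section II defines the model. Section III gives lower and upper bounds on the effective potential. Section IV derives the phase structure, and also shows that one numerical onset quoted in [1] does not follow from the potential given there. Section V is a summary. The Fermi surface estimates are proved in the Appendix.

## II. THE MODEL

We use the Lagrangian of Ref. [1],

$$
L=\bar q[\gamma^\nu(i\partial_\nu+gA_\nu)+\mu\gamma^0]q+\frac{G_1}{6}\big[(\bar qq)^2+(\bar qi\gamma^5\vec\tau q)^2\big]+\frac{G_2}{3}[i\bar q_c\varepsilon\epsilon^a\gamma^5q][i\bar q\varepsilon\epsilon^a\gamma^5q_c],
\tag{1}
$$

where $\varepsilon$ and $\epsilon^a$ are the antisymmetric flavor and color tensors. Throughout, $\mu>0$ and $T>0$. We write the static meson and diquark fields as $m=(m_0,\dots,m_3)=(\sigma,\vec\pi)$ and $d^a=2\Delta^a$, and put

$$
\kappa_1=\frac{3}{2G_1},\qquad \kappa_2=\frac{3}{4G_2},\qquad \hat d_{cc'}=\epsilon_{cc'a}d^a .
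$$

Let $D=\vec s\cdot(-i\nabla-g\vec A)$ be the Weyl operator, with $\vec s$ the spin Pauli matrices. Let $\bar D$ be the same operator in the conjugate color representation. The Dirac Hamiltonians are $h=\gamma^5D$ and $\bar h=\gamma^5\bar D$.

To regularize the model, each quark field in the interaction is multiplied by $\phi(h)^{1/2}$. The form factor $\phi(\varepsilon)$ is even, positive, Lipschitz, nonincreasing in $|\varepsilon|$, and $O(\varepsilon^{-4})$. The choice of [1] is $\phi=\Lambda^4/(\Lambda^2+\varepsilon^2)^2$. In the Nambu–Gorkov basis with time-reversed lower components,

$$
\mathcal H=\mathcal H_f+\phi^{1/2}\begin{pmatrix}M&\varepsilon\hat d\\ (\varepsilon\hat d)^\dagger&-\bar M\end{pmatrix}\phi^{1/2},\qquad
\mathcal H_f=\begin{pmatrix}h-\mu&0\\0&\mu-\bar h\end{pmatrix}.
$$

Here $M=\gamma^0(\sigma+i\gamma^5\vec\tau\cdot\vec\pi)$ and $\bar M=\gamma^0(\sigma-i\gamma^5\vec\tau^{\,t}\cdot\vec\pi)$. The effective potential, measured from the symmetric state, is

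$$
\Omega[m,d]=\kappa_1\langle|m|^2\rangle+\kappa_2\langle|d|^2\rangle+\tfrac12{\rm Tr}\,[f(\mathcal H)-f(\mathcal H_f)],\qquad f(x)=-T\ln2\cosh\frac{x}{2T}.
\tag{2}
$$

Brackets denote the spatial mean, and Tr is the trace per unit volume. For uniform condensates and the field of [1], Eq. (2) is the regularized potential of that paper.

We admit all bounded condensates that are periodic, up to the gauge transformations of the background, in a rectangular box of arbitrary size. We call the system

- *symmetric* if $m=d=0$ is the only minimum;
- *superconducting* if $\inf\Omega<\inf_{d=0}\Omega$;
- *chirally broken* if $\inf\Omega<\inf_{m=0}\Omega$.

All our backgrounds have $A_0=A_3=0$ and do not depend on $x_3$. Thus $D=s_3p+D_\perp$, with $p=-i\partial_3$. A constant field has

$$
gA_2=x_1\,{\rm diag}(b_1,b_2,b_3),\qquad b_1+b_2+b_3=0 .
\tag{3}
$$

We take the $b_c$ commensurate, so that a box can carry integer flux for every color. Such orientations are dense and include $\lambda_3$ and $\lambda_8$. The field of [1], which we call the $\lambda_3$ field, is $(b,-b,0)$ with $b=gH/2$.

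For one color and one flavor the local density of states of $h$ is uniform:

$$
\int\rho_b(d\varepsilon)\,u(\varepsilon)=\frac{|b|}{4\pi^2}\sum_{n\ge0}(2-\delta_{n0})\int dp\sum_\pm u\big(\pm\sqrt{p^2+2|b|n}\big),\qquad \rho_0(d\varepsilon)=\frac{\varepsilon^2d\varepsilon}{\pi^2}.
$$

The density of states of $D$ is $\rho_b/2$. We define $K(x)=x\coth(x/2T)$, so that $\max(|x|,2T)\le K(x)\le|x|+2T$, and

$$
\mathcal K_d(\varepsilon)=K\Big(\sqrt{(\varepsilon-\mu)^2+\phi^2d^2}\Big),\qquad
\chi_b(d)=\int\rho_b(d\varepsilon)\frac{\phi^2}{\mathcal K_d},\qquad
J_d=\int dp\,\frac{\phi^2(p)}{\mathcal K_d(p)} .
\tag{4}
$$

We abbreviate $\chi_0=\chi_0(0)$. For a uniform $d^3=d$ in the $\lambda_3$ field, $\partial\Omega/\partial|d|^2=\kappa_2-\chi_b(|d|)$. The function $\chi_b(d)$ decreases strictly to zero as $d$ or $T$ grows.

## III. THE EFFECTIVE POTENTIAL AT $\mu\ne0$, $T\ne0$, $H\ne0$

### A. Lower bound

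We first derive the inequality of [12] in the form needed here. For real $x,x_0$ put $\gamma=f'(x)$ and $\gamma_0=f'(x_0)$. Write $f(x)-x\gamma=\Phi(\gamma^2)$. Then $\Phi'(\gamma^2)=K(x)$ increases with $\gamma^2$, so $\Phi$ is convex. Its tangent inequality at $\gamma_0^2$, together with $x_0=-2K(x_0)\gamma_0$, gives

$$
f(x)-f(x_0)-\gamma(x-x_0)\ge K(x_0)(\gamma-\gamma_0)^2 .
\tag{5}
$$

Let $\mathcal H=\mathcal H_0+V$ be Hermitian matrices, and let $\delta=f'(\mathcal H)-f'(\mathcal H_0)$. Take $x$ and $x_0$ to be eigenvalues of $\mathcal H$ and $\mathcal H_0$, multiply (5) by the squared overlap of the eigenvectors, and sum. This yields

$$
{\rm Tr}\,[f(\mathcal H)-f(\mathcal H_0)-f'(\mathcal H_0)V]\ge{\rm Tr}\,[V\delta+K(\mathcal H_0)\delta^2]\ge-\sum_{ij}\frac{|V_{ij}|^2}{2(K_i+K_j)} .
\tag{6}
$$

The last step completes the square in an eigenbasis of $K(\mathcal H_0)$.

In our problem each Bloch fiber has discrete spectrum, and $V$ is of trace class on it. We truncate $V$ to finitely many eigenvectors of $\mathcal H_0$ and then remove the truncation, which is allowed because $|f'|\le1/2$. So (6) holds per unit volume, for $V$ of any size.

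As the reference $\mathcal H_0$ we take a state with $m=0$ and $d=(0,0,d_0)$. Either $d_0=0$, or the field is the $\lambda_3$ field and $\chi_b(d_0)=\kappa_2$. Put $\delta d=d-(0,0,d_0)$.

The terms linear in $m,d^1,d^2$ vanish, since $\mathcal H_0$ conserves chirality and does not couple the third color to the others. The term linear in $\delta d^3$ is $2d_0[\kappa_2-\chi_b(d_0)]\,{\rm Re}\langle\delta d^3\rangle=0$.

The operator $K(\mathcal H_0)$ is diagonal in the Nambu, chirality and flavor indices. It equals $\mathcal K_{d_0}$ on colors 1, 2 and $\mathcal K_0$ on color 3. The channels therefore separate in (6):

$$
\Omega[m,d]-\Omega[0,d_0]\ge\kappa_1\langle|m|^2\rangle-B_M+\kappa_2\langle|\delta d|^2\rangle-B_\Delta ,
\tag{7}
$$

$$
B_M=2\sum_{A=0}^3\iint w(\lambda,-\lambda')\,{\rm Tr}\,[E(d\lambda)m_AE(d\lambda')m_A],
$$

$$
B_\Delta=\sum_\pm\iint w(\pm\lambda,\pm\lambda')\,{\rm Tr}\,[E(d\lambda)\,\delta\hat d\,\bar E(d\lambda')\,\delta\hat d^\dagger].
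\tag{8}
$$

Here $E,\bar E$ are the spectral measures of $D,\bar D$, and the signs $\pm$ are the chiralities. The weight, with each $\mathcal K$ taken for the relevant color, is

$$
w(\varepsilon,\varepsilon')=\frac{\phi(\varepsilon)\phi(\varepsilon')}{\mathcal K(\varepsilon)+\mathcal K(\varepsilon')}\le\frac14\left[\frac{\phi^2(\varepsilon)}{\mathcal K(\varepsilon)}+\frac{\phi^2(\varepsilon')}{\mathcal K(\varepsilon')}\right].
\tag{9}
$$

Equality in (9) requires $\mathcal K(\varepsilon)=\mathcal K(\varepsilon')$ and $\phi(\varepsilon)=\phi(\varepsilon')$.

The traces in (8) are positive measures. Insert (9) and sum over the free spectral variable. For a constant field, with $\chi^{(c)}$ the function (4) for color $c$, this gives

$$
B_M\le\frac12\sum_c\chi^{(c)}\,\langle|m|^2\rangle,\qquad
B_\Delta\le\sum_{c<c'}\frac{\chi^{(c)}+\chi^{(c')}}2\,\langle|\delta\hat d_{cc'}|^2\rangle .
\tag{10}
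$$

### B. Upper bounds

Let $P,\bar P$ project onto the zero modes of $D_\perp,\bar D_\perp$. On these modes $D=s_3p$. With ${\rm Tr}_\perp$ the trace per unit area, define

$$
n_M=\sup_u\frac{{\rm Tr}_\perp(PuPu)}{2\langle u^2\rangle},\qquad
n_\Delta=\sup_d\frac{{\rm Tr}_\perp(P\hat d\bar P\hat d^\dagger)}{2\langle|d|^2\rangle}.
\tag{11}
$$

Here $u$ is real, and both $u$ and $d$ depend only on $x_1,x_2$.

Since $f$ is concave, deleting off-diagonal blocks of $\mathcal H$ can only raise ${\rm Tr}f(\mathcal H)$. Take $m=0$ and $|d(x_1,x_2)|\le t$, and keep the pairing only between zero modes. Each singular value $r\le t$ of $P\hat d\bar P$ gives energies $\pm\sqrt{\xi^2+\phi^2r^2}$, with $\xi=\pm p-\mu$. Because $df/d(x^2)=-1/(4K)$ is increasing,

$$
f\big(\sqrt{\xi^2+\phi^2r^2}\big)-f(\xi)\le-\frac{\phi^2r^2}{4K\big(\sqrt{\xi^2+\phi^2t^2}\big)} .
$$

Summing over the two signs of the energy, the chiralities and the flavors, we obtain

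$$
\Omega[0,d]\le\kappa_2\langle|d|^2\rangle-\frac{J_t}{2\pi}\,{\rm Tr}_\perp(P\hat d\bar P\hat d^\dagger).
\tag{12}
$$

Next take $\sigma=2u\cos2\mu x_3$ with $|u|\le t$. Keep only the coupling between a right-handed zero mode of momentum $p$ and the left-handed ones of momentum $p-2\mu s_3$. Their energies are opposite, so the same argument gives

$$
\Omega[\sigma,0]\le2\kappa_1\langle u^2\rangle-\frac{{\rm Tr}_\perp(PuPu)}{2\pi}\int dp\,\frac{\phi(p)\phi(p-2\mu)}{K\big(\sqrt{(p-\mu)^2+\phi(p)\phi(p-2\mu)t^2}\big)} .
\tag{13}
$$

We evaluate (11) for two families of backgrounds.

**Constant fields.** Order the $|b_c|$ as $b_{\max}\ge b_{\rm mid}\ge b_{\min}$, so that $b_{\max}=b_{\rm mid}+b_{\min}$. Then

$$
n_M=\frac{b_{\max}}{2\pi},\qquad n_\Delta=\frac{b_{\rm mid}}{2\pi}.
\tag{14}
$$

Indeed, ${\rm Tr}_\perp(PuPu)\le{\rm Tr}_\perp(Pu^2)=\sum_c|b_c|\langle u^2\rangle/2\pi$, with equality for $u=1$. In the same way, each ordered pair of colors contributes at most $\min(|b_c|,|b_{c'}|)\langle|\hat d_{cc'}|^2\rangle/2\pi$ to the second trace. Hence $n_\Delta\le b_{\rm mid}/2\pi$.

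To attain this value, pair the colors with fields $b_{\max}$ and $b_{\rm mid}$. Their charges have opposite signs, so their zero modes can form a spin singlet. Take the condensate to be an Abrikosov function of the lowest Landau level of the field $b_{\min}$, or a constant if $b_{\min}=0$. Zero modes solve a first-order equation, so this function times a zero mode for $b_{\rm mid}$ is a zero mode for $b_{\max}$. The larger projector then drops out of the trace, and the bound is saturated.

**Inhomogeneous $SU_c(2)$ fields.** Let $A(x_1,x_2)$ be a smooth, gauge-periodic potential acting on colors 1, 2. Suppose that $D_\perp$ has zero modes, separated by a gap from the rest of its spectrum on these colors. The doublet is pseudoreal, so $\epsilon^3\bar P=P\epsilon^3$, and the two problems in (11) coincide:

$$
n_\Delta=n_M\ge\tfrac12{\rm Tr}_\perp P .
\tag{15}
$$

The kernel ${\rm tr}\,P(x,y)P(y,x)$ is nonnegative and decays exponentially. The supremum is therefore attained by a bounded function with the period of the background. The lower bound is the value at $u=1$. It is strict unless $u=1$ is an eigenfunction of the kernel, that is, unless the density ${\rm tr}\,P(x,x)$ is uniform.

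Non-Abelian examples are obtained by complex gauge transformations [16]. Let $\Pi_+=\Pi_1+i\Pi_2$ be the covariant momentum in the $\lambda_3$ field. Replace it by $U\Pi_+U^{-1}$, where $U(x_1,x_2)\in SL(2,\mathbb C)$ is smooth and gauge-periodic. This defines a new $SU_c(2)$ potential. The similarity preserves the number of zero modes in each Bloch fiber, so ${\rm Tr}_\perp P=b/\pi$. The gap is at least $\sqrt{2b}/(\|U\|\|U^{-1}\|)$.

### C. The Fermi surface logarithms

The first bound in (10) ignores momentum conservation, and at low temperature it can be improved. Put

$$
\phi_\mu=\phi(\mu),\qquad \ell=\ln\Big(1+\frac{\mu}{\max(T,d_0)}\Big).
$$

From now on, $C$, $c$ and $O(1)$ may depend on the background, $\mu$ and $\phi$. They do not depend on $T$, $d_0$, the couplings, the box or the condensates.

For the $\lambda_3$ field let $y=gH/\mu^2$. The Fermi momenta are $\pm k_n$, where $k_n=\mu\sqrt{1-ny}$ and $0\le n<1/y$. The density of states at $\mu$, relative to the free one, is

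$$
R(y)=\frac y4\Big[1+2\sum_{1\le n<1/y}(1-ny)^{-1/2}\Big].
\tag{16}
$$

Call $y$ *regular* if $1/y$ is not an integer and no three distinct numbers $\pm k_n$ form an arithmetic progression. Such a progression is a nontrivial linear relation among the linearly independent algebraic functions $\sqrt{1-ny}$. Hence only finitely many points are excluded between successive Landau thresholds. Every $y>1$ is regular.

We say that a background of Sec. III B is in the *quantum limit* if, on the colors coupled to the field, the nonzero spectrum of $|D_\perp|$ lies above $\mu$. For a constant field this means $2|b_c|>\mu^2$ for every $b_c\neq0$.

The Appendix proves the following estimates.

**(a)** For the $\lambda_3$ field with regular $y$,

$$
\chi_b(d_0)=\frac{2\mu^2\phi_\mu^2}{\pi^2}R(y)\,\ell+O(1),\qquad B_M\le\Big[\tfrac12\chi_b(d_0)+C\Big]\langle|m|^2\rangle .
\tag{17}
$$

The part of $B_\Delta$ involving the third color is at most $C\langle|d^1|^2+|d^2|^2\rangle$.

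**(b)** At $H=0$ and $d_0=0$, the first formula in (17) holds with $R=1$, and $B_M\le C\langle|m|^2\rangle$.

**(c)** In the quantum limit, with $d_0=0$,

$$
B_M\le\Big[\frac{n_M\phi_\mu^2}{\pi}\ell+C\Big]\langle|m|^2\rangle,\qquad
B_\Delta\le\Big[\frac{2n_\Delta\phi_\mu^2}{\pi}\ell+C\Big]\langle|d|^2\rangle .
\tag{18}
$$

The chiral logarithm is halved for a reason familiar from the Gross–Neveu model [15]. A real field carries the wave numbers $q$ and $-q$ with equal weight, and only one of them resonates with a given Fermi point.

## IV. PHASE STRUCTURE

### A. Arbitrary coupling strength

For the $\lambda_3$ field, put $d_0=0$ if $\chi_b(0)\le\kappa_2$. Otherwise let $d_0$ solve $\chi_b(d_0)=\kappa_2$. Consider the state

$$
\sigma=\vec\pi=0,\qquad d^1=d^2=0,\qquad d^3=d_0 .
\tag{19}
$$

**Theorem 1.** *Suppose that*

$$
\chi_0<\kappa_2,\qquad \kappa_2+\tfrac12\chi_0<\kappa_1 .
\tag{20}
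$$

*Then for every $H$ the state (19) is the only global minimum of $\Omega$, up to a constant phase. The gap $d_0$ is continuous in $H$. It vanishes for small $H$ and is positive for $gH>4\pi^2\kappa_2/J_0$.*

*Proof.* Insert (10) into (7). Since $\chi_b(d_0)\le\kappa_2$, the coefficients of $\langle|m|^2\rangle$, $\langle|d^{1,2}|^2\rangle$ and $\langle|\delta d^3|^2\rangle$ satisfy

$$
\kappa_1-\chi_b(d_0)-\tfrac12\chi_0>0,\qquad \kappa_2-\tfrac12[\chi_b(d_0)+\chi_0]>0,\qquad \kappa_2-\chi_b(d_0)\ge0 .
$$

So (19) is a global minimum, and every minimum has $m=d^1=d^2=0$.

A minimum must also saturate (9) for both chiralities. This forces $|\lambda\mp\mu|=|\lambda'\mp\mu|$ for both signs, and hence $\lambda=\lambda'$. Thus $d^3$ commutes with $D$ and is constant. On constants, $\Omega$ is strictly convex in $|d^3|^2$, which proves uniqueness.

Finally, $\chi_b(d)$ is continuous in $(b,d)$, including at $b=0$. Its $n=0$ term alone gives $\chi_b(0)\ge bJ_0/2\pi^2$. ∎

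Since $\chi_0=O(1/T)$, conditions (20) hold at sufficiently high temperature for any couplings with $G_2>G_1/2$. For $G_2\ge3G_1/4$ the second condition follows from the first. The theorem then covers every $(T,\mu)$ at which the field-free symmetric state is strictly stable against pairing. In these cases the field induces CSC through a continuous transition, and no mixed or crystalline phase occurs.

The ratio $1/2$ cannot be lowered in a statement valid for all $H$. Let $\chi_0<\kappa_2$ and $I=\int\rho_b\phi$. The proof above shows that $\inf_{m=0}\Omega=\Omega[0,d_0]$, and $|f'|\le1/2$ gives

$$
\Omega[0,d_0]\ge\kappa_2d_0^2-2Id_0\ge-I^2/\kappa_2 .
$$

As $b\to\infty$, a uniform $\sigma\propto b$ gives $\Omega\le\kappa_1\sigma^2-2I\sigma+o(b^2)$ from the lowest Landau level alone. The minimum of this is $-I^2/\kappa_1+o(b^2)$, which is lower when $G_2<G_1/2$.

There is also an explicit statement for an arbitrary constant field. Put $X=(2T)^{-1}\int\rho_0\phi^2$. Bounding the levels $n\ge1$ by an integral gives $\chi_b(0)\le|b|J_0/2\pi^2+X$. By (10), and by (12) with $t\to0$, the system is superconducting whenever

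$$
\frac{b_{\rm mid}J_0}{2\pi^2}>\kappa_2,\qquad \frac{b_{\max}J_0}{2\pi^2}+\frac32X<\kappa_1 .
\tag{21}
$$

It is symmetric at $H=0$ if $X<\kappa_2$ and $3X/2<\kappa_1$. Thus, for $G_2/G_1>b_{\max}/2b_{\rm mid}$ and sufficiently high $T$, there is an interval of field strengths that induces CSC, whatever the size of the couplings.

### B. Weak coupling and oscillations

**Theorem 2.** *For the $\lambda_3$ field with regular $y$ there is a constant $C$ with the following property. If $\kappa_2>C$ and $\kappa_1>\kappa_2/2+C$, then at every $T>0$ the state (19) is the only global minimum, up to a phase. Its gap is nonzero exactly for $T<T_c(H)$, where*

$$
\ln\frac{\mu}{T_c(H)}=\frac{3\pi^2}{8G_2\mu^2\phi_\mu^2R(y)}+O(1).
\tag{22}
$$

*At $H=0$ the system is symmetric above, and superconducting below, a temperature $T_c(0)$ given by (22) with $R=1$.*

*Proof.* Use (10) for the channel $d^3$ and estimate (a) for the other channels. The three coefficients in (7) are then at least $\kappa_1-\kappa_2/2-C$, $\kappa_2-C$ and $0$. Uniqueness follows as in Theorem 1. The critical temperature solves $\chi_b(0)=\kappa_2$, and (17) gives (22).

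At $H=0$, estimate (b) gives $\Omega[m,0]\ge0$ at all $T$. If $\chi_0<\kappa_2$, then (b) and (10) show that the system is symmetric. If $\chi_0>\kappa_2$, a small uniform $d$ has $\Omega<0$. ∎

The hypotheses hold at weak coupling for any fixed ratio $G_2/G_1>1/4$, including the ratio $3/8$ of [1]. Equation (22) is the usual BCS formula with the Landau density of states. The content of the theorem is that it describes the global minimum.

On each interval $1/N<y<1/(N-1)$, $N=1,2,\dots$, the function $R$ increases strictly to $+\infty$. At the left end it equals

$$
\frac1{4N}\Big[1+2\sqrt N\sum_{j=1}^{N-1}j^{-1/2}\Big]\le\frac{1+4\sqrt{N(N-1)}}{4N}<1 .
$$

Hence $R=1$ exactly once in each interval. The first two roots are $y=4$ and $y\approx0.77$.

As the coupling tends to zero at regular $y$, the ratio $T_c(H)/T_c(0)$ tends to infinity where $R>1$ and to zero where $R<1$. Each Landau level therefore contributes one window in which the field induces CSC and one in which it destroys CSC. The windows do not depend on the form factor. At sufficiently weak coupling the boundary of the CSC phase oscillates any prescribed number of times. This establishes, for that boundary and at weak coupling, the behavior conjectured in [1].

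### C. Other color orientations and non-Abelian fields

For a background in the quantum limit define

$$
T_\Delta=\mu\exp\Big(-\frac{\pi\kappa_2}{2n_\Delta\phi_\mu^2}\Big),\qquad
T_M=\mu\exp\Big(-\frac{\pi\kappa_1}{n_M\phi_\mu^2}\Big).
$$

**Theorem 3.** *Fix the ratio $G_2/G_1$. There are constants $c,C$ such that, for sufficiently weak coupling:*

1. *The system is symmetric for $T>C\max(T_\Delta,T_M)$.*
2. *If $G_2/G_1>n_M/4n_\Delta$, then $T_\Delta\gg T_M$, and the system is superconducting for all $T<cT_\Delta$.*
3. *If $G_2/G_1<n_M/4n_\Delta$, then $T_M\gg T_\Delta$, and the system is chirally broken for all $T<cT_M$.*

*Proof.* Part 1 follows from (7) and (18). These also give $\Omega[m,0]\ge0$ for $T\ge T'=CT_M$.

For $T<T'$ we have $f_T\ge f_{T'}$ pointwise. Therefore

$$
\Omega_T[m,0]\ge\Omega_{T'}[m,0]-\tfrac12{\rm Tr}\,(f_T-f_{T'})(\mathcal H_f)\ge-C'T_M^2 .
\tag{23}
$$

The last step uses $0\le f_T(x)-f_{T'}(x)\le T'e^{-|x|/T'}$ and the boundedness of the density of states near $\mu$.

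Now insert in (12) a maximizer of (11), scaled so that $\sup|d|=t=cT_\Delta$. For $T\le t$ we have $J_t\ge2\phi_\mu^2\ln(\mu/t)-C$. For small enough $c$ this gives

$$
\Omega[0,d]\le\Big[C-\frac{2n_\Delta\phi_\mu^2}{\pi}\ln\frac1c\Big]\langle|d|^2\rangle\le-c'T_\Delta^2 .
\tag{24}
$$

If $G_2/G_1>n_M/4n_\Delta$, then $T_\Delta/T_M\to\infty$ at weak coupling. So (24) lies below (23), which proves part 2.

For part 3, exchange the two channels and use (13), whose integral is also at least $2\phi_\mu^2\ln(\mu/t)-C$. ∎

For a constant field write $H^3=H\cos\theta$ and $H^8=H\sin\theta$. Up to color permutations and field reversal we may take $0\le\theta\le30^\circ$, the endpoint being equivalent to $\lambda_8$. By (14), pairing prevails for

$$
\frac{G_2}{G_1}>\frac{b_{\max}}{4b_{\rm mid}}=\frac14\,\frac{\sqrt3+\tan\theta}{\sqrt3-\tan\theta},
\tag{25}
$$

and chiral order prevails when the inequality is reversed. This threshold does not depend on the form factor. At $\theta=0$ it shows that the ratio $1/4$ in Theorem 2 is sharp. For $G_2/G_1=3/8$, pairing prevails for $\theta<\arctan(\sqrt3/5)\approx19^\circ$. For $G_2/G_1>1/2$ it prevails in every orientation.

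Comparison with (22) shows that $T_\Delta\gg T_c(0)$ exactly when $n_\Delta>\mu^2/\pi$, that is, when $b_{\rm mid}>2\mu^2$. Such a field induces CSC throughout $T_c(0)<T<cT_\Delta$.

For $\theta\ne0$ every component of the diquark field is charged, and the ordered state carries vortices. Thus, in a prescribed background, catalysis does not require the field to lie in the unbroken subgroup, as was assumed in [1].

For the inhomogeneous $SU_c(2)$ fields of Sec. III B, Eq. (15) makes the threshold exactly $1/4$, whatever the profile. For the non-Abelian examples $U\Pi_+U^{-1}$, the temperature $T_\Delta$ is at least that of the uniform field. It is exponentially larger whenever the zero-mode density is not uniform.

### D. Comparison with the numerical results of Ref. [1]

Reference [1] reports that CSC sets in at $gH=0.44$ GeV$^2$ for $\Lambda=\mu=0.8$ GeV and $T=0.15$ GeV, with $G_1\Lambda^2=6\cdot6.47$ and $G_2=3G_1/8$. This value can be tested by hand.

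In units $\Lambda=1$ we have $2T=3/8$ and $\kappa_2>0.0515$. For $\varepsilon\ge0$,

$$
\frac1{K(\varepsilon-1)}+\frac1{K(\varepsilon+1)}\le\min\Big\{\frac{11}3,\;2+\frac{10}3\varepsilon^2\Big\}.
$$

For the second bound, note that the left side is at most $2/(1-\varepsilon^2)$ when $\varepsilon\le5/8$, and at most $8/3+8/13$ otherwise.

Use the second bound for $n=0$ and the first for $n\ge1$. With $x=gH/\Lambda^2$, we need

$$
\int\frac{dp}{(a+p^2)^4}=\frac{5\pi}{16a^{7/2}},\qquad \int\frac{p^2dp}{(1+p^2)^4}=\frac\pi{16},\qquad x\sum_{n\ge1}(1+nx)^{-7/2}\le\frac25\Big(1+\frac x2\Big)^{-5/2}.
$$

The result is

$$
\chi_b(0)\le\frac1\pi\Big[\frac{5x}{48}+\frac{11}{96}\Big(1+\frac x2\Big)^{-5/2}\Big].
\tag{26}
$$

The right side is convex. It is below $0.0365$ at $x=0$ and below $0.0511$ at $x=1.2$. By (7) and (10), $\Omega[0,d]>0$ for every $d\ne0$ when $gH\le0.76$ GeV$^2$. The quoted onset therefore does not follow from the potential and couplings printed in [1]. The effect proposed there is nevertheless real, as Theorems 1–3 show.

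## V. SUMMARY AND CONCLUSIONS

We have proved that a chromomagnetic field induces CSC at finite temperature and density in the mean-field NJL model, with all periodic condensates allowed to compete. For the $\lambda_3$ field we found the exact global minimum, at any coupling strength under conditions (20) and at weak coupling for $G_2/G_1>1/4$. We extended the effect to other color orientations and to a class of inhomogeneous non-Abelian fields. In the quantum limit and at weak coupling, the threshold between pairing and chiral order is $G_2/G_1=n_M/4n_\Delta$.

Several questions remain open. The background was held fixed, so its Meissner response and its own stability were not considered, and no neutrality condition was imposed. Theorem 3 neither determines the vortex lattice nor excludes a coexisting second condensate. The constants in Theorems 2 and 3 were not evaluated. In particular, we have not determined the full phase diagram at the strong couplings used in [1].

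## APPENDIX

We prove estimates (a)–(c) of Sec. III C.

**1. Reduction to the Fermi surface.** Fix a small $\eta>0$ such that no Landau threshold lies within $2\eta$ of $\mu$. Call a term of (8) *resonant* if both arguments of $w$ are within $\eta$ of $\mu$.

For all other terms $w\le C\phi(\lambda)$. Their sum is at most $C\sup_x\|\phi(D)(x,x)\|$ times the mean square of the condensate. This supremum is finite, because $\phi(D)\le C(1+D^2)^{-2}$ and $(1+D^2)^{-1}$ maps $L^2$ into $L^\infty$.

For the colors coupled to the field, the spectrum near $\pm\mu$ consists of finitely many one-dimensional branches. A branch with Fermi momentum $p_F$ has inverse velocity $W(p_F)=\mu/|p_F|$. With $t=\max(T,d_0)$, in the resonant window we have

$$
\max(|\varepsilon-\mu|,ct)\le\mathcal K(\varepsilon)\le|\varepsilon-\mu|+Ct .
$$

Hence $\int dp\,\phi^2/\mathcal K=2\phi_\mu^2W\ell+O(1)$ on each branch. Summing over branches gives the first formula in (17), and the same integration with $\rho_0$ gives its version at $H=0$. By (9), two branches with any relative momentum shift satisfy

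$$
\int dp\,w\le\tfrac12\phi_\mu^2(W+W')\,\ell+C .
\tag{A1}
$$

**2. Field-free quarks.** The function $1/(|\varepsilon-\mu|+|\varepsilon'-\mu|)$ is locally integrable in two variables. A resonant contribution is therefore $O(1)$ whenever the joint distribution of the two energies has bounded density.

Consider first the chiral channel of a free color, and a Fourier mode $\vec q$ of $m_A$. Put $k=|\vec k|$ and $k'=|\vec k-\vec q|$. The squared overlap of opposite helicities is

$$
\frac{q^2-(k-k')^2}{4kk'}\le\frac{q^2}{4kk'},
$$

while $d^3k=2\pi kk'\,dk\,dk'/q$. The density is thus at most $\pi q/2\le\pi(k+k')/2$, which is bounded in the window. For $q=0$ the overlap vanishes. This completes (b).

Consider next the pairing of a free quark with a quark on a branch $\lambda_j(p)$. Let $u_q(x_1,x_2)e^{iqx_3}$ be a Fourier component of the condensate. Bounding the transverse projector of the branch by 1, we find a contribution of at most

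$$
C\langle|u_q|^2\rangle\int d^3k\;w\big(|\lambda_j(k_3+q)|,k\big),
$$

integrated over the window. Here $d^3k=2\pi k\,dk\,dk_3$ and $|dk_3/d\lambda_j|\le C$, so the density is again bounded. This proves the statement about the third color in (a).

**3. The quantum limit.** The remaining resonant terms involve only zero modes, for which $W=1$. In $B_\Delta$, for each chirality and each $q$, the integral $\int w\,dp/2\pi$ is at most $(\phi_\mu^2\ell+C)/2\pi$. The transverse trace is at most $2n_\Delta\langle|d_q|^2\rangle$. This gives the second bound in (18).

In $B_M$, zero modes with $s_3=+1$ resonate only for $q$ near $2\mu$, and those with $s_3=-1$ only for $q$ near $-2\mu$. Each component of $m$ is real, so $m_{-q}=m_q^*$. The two spin sectors therefore combine into

$$
\sum_{q>0}{\rm Tr}_\perp(Pm_qPm_q^*)\le2n_M\sum_{q>0}\langle|m_q|^2\rangle\le n_M\langle m^2\rangle .
$$

Multiplication by $2(\phi_\mu^2\ell+C)/2\pi$ gives the first bound in (18).

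**4. Several Landau levels.** Take the color with field $b>0$. The other color gives the same result by time reversal. The Fermi points of $D$ at energy $\mu$ form the set $S=\{\mu,\pm k_1,\pm k_2,\dots\}$, and those at energy $-\mu$ form $-S$. Put $\mathcal W=\sum_{p\in S}W(p)$, so that $\chi_b(d_0)=b\mathcal W\phi_\mu^2\ell/\pi^2+O(1)$.

Separate the guiding-center variables. A Fourier mode $\vec k$ of $m_A$ then contributes to the double integral in $B_M$ the amount

$$
\frac b{4\pi^2}|m_A(\vec k)|^2\sum_{j,j'}\int dp\;w\,\big|\langle\psi_j(p)|\mathcal T_k|\psi_{j'}(p-k_3)\rangle\big|^2 .
\tag{A2}
$$

Here $\psi_j$ are unit vectors in spin and oscillator space, and $\mathcal T_k$ is the unitary oscillator displacement.

For small $\eta$, a resonant $k_3$ lies close to a single point $q$ of the finite set $\pm(S+S)$. The contributing Fermi points then form the set $S_q=\{p\in S:\ q-p\in S\}$.

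*Case $q\ne0$.* Bound the overlaps by 1. Since $S_q$ is invariant under $p\to q-p$, Eq. (A1) bounds the sum in (A2) by $\phi_\mu^2\ell\sum_{S_q}W+C$. If $p$ belonged to both $S_q$ and $S_{-q}$, then $q-p,\,-p,\,-q-p$ would be an arithmetic progression. This is excluded for regular $y$. So $S_q$ and $S_{-q}$ are disjoint, and the average over $\pm\vec k$ is at most $\frac12\phi_\mu^2\ell\,\mathcal W+C$.

*Case $q=0$.* Only transitions within one level $n\ge1$ occur. In the basis $|{\uparrow},n\rangle,|{\downarrow},n-1\rangle$, the two eigenvectors at equal momenta are $(\cos\alpha,\sin\alpha)$ and $(-\sin\alpha,\cos\alpha)$. With $v=k_\perp^2/2b$, their overlap in (A2) has modulus

$$
\tfrac12|\sin2\alpha|\;e^{-v/2}|L_n(v)-L_{n-1}(v)|\le\tfrac12 .
$$

Indeed, $e^{-v/2}(L_n-L_{n-1})$ is the $n$-th Taylor coefficient of $\exp[-\frac v2\frac{1+z}{1-z}]$, and this function is bounded by 1 in the unit disk. The eigenvectors are continuous in $p$. For small $\eta$ the squared overlap is therefore at most $1/2$, uniformly in $k_\perp$. The bound $\frac12\phi_\mu^2\ell\,\mathcal W+C$ holds again.

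Including the two colors and the factor 2 in (8), and using part 2 for the free color, we obtain

$$
B_M\le\Big[\frac{b\mathcal W\phi_\mu^2\ell}{2\pi^2}+C\Big]\langle|m|^2\rangle .
$$

This is the second formula in (17).

## REFERENCES

[1] D. Ebert, V.V. Khudyakov, V.Ch. Zhukovsky and K.G. Klimenko, hep-ph/0106110.

[2] D. Ebert, K.G. Klimenko, H. Toki and V.Ch. Zhukovsky, hep-th/0106049.

[3] D. Ebert, K.G. Klimenko and H. Toki, hep-ph/0011273.

[4] V.A. Miransky and I.A. Shovkovy, Phys. Rep. **576**, 1 (2015).

[5] E.J. Ferrer, V. de la Incera and C. Manuel, hep-ph/0603233.

[6] K. Fukushima and H.J. Warringa, arXiv:0707.3785; J.L. Noronha and I.A. Shovkovy, arXiv:0708.0307.

[7] Sh. Fayazbakhsh and N. Sadooghi, arXiv:1005.5022 and arXiv:1009.6125.

[8] I.E. Frolov, V.Ch. Zhukovsky and K.G. Klimenko, Phys. Rev. D **82**, 076002 (2010).

[9] M. Buballa and S. Carignano, arXiv:1406.1367.

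[10] P. Lakaschus, M. Buballa and D.H. Rischke, arXiv:2012.07520.

[11] C. Mu, H. Gholami and M. Buballa, arXiv:2606.13547.

[12] C. Hainzl, M. Lewin and R. Seiringer, Rev. Math. Phys. **20**, 1283 (2008); R.L. Frank, C. Hainzl, R. Seiringer and J.P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

[13] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303; C. Hainzl and R. Seiringer, arXiv:1511.01995.

[14] M. Rasolt and Z. Tešanović, Rev. Mod. Phys. **64**, 709 (1992).

[15] M. Thies, J. Phys. A **39**, 12707 (2006).

[16] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979); B.A. Dubrovin and S.P. Novikov, Sov. Phys. JETP **52**, 511 (1980); D. Karabali and V.P. Nair, Nucl. Phys. B **464**, 135 (1996).
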